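\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{decisionproblem}{Decision Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Kout}{K_{\mathrm{out}}}
\newcommand{\EXP}{\textsc{ExpTime}}

\begin{document}

\title{Rational Subset Membership in Lamplighter Groups over Free Groups is \EXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the rational subset membership problem for wreath products $H \wr V$ in which $H$ is finite and $V$ is virtually free. The known decision procedure rests on a well-quasi-order, and it has been open whether there is a primitive recursive one. We show that the problem is in \EXP. If $H$ is non-trivial and $V$ contains a free group of rank two, then it is \EXP-complete, and so is submonoid membership. Our algorithm adapts an idea of Kochems and Ong for the call stacks of asynchronous programs. A walk may cross an edge of the Cayley tree arbitrarily often, but its crossings can be summarised by a bounded number of separators with a cache in front of each. For abelian $H$ a cache is a Parikh vector modulo $|H|$. For arbitrary $H$ it is an element of a finite group, and we prove that a group of singly exponential order suffices.
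\end{abstract}

\section{Introduction}

The rational subset membership problem for a group $G$ asks whether a given finite automaton accepts a word that represents a given element of $G$. It generalises the word problem and the membership problems for subgroups and submonoids. It is also the reachability problem for finite-state programs that use $G$ as storage. We consider \emph{lamplighter groups} $H \wr V$, where $H$ is finite and $V$ is virtually free. If $V$ is free, the storage is an infinite tree with a lamp at every node. A program walks on the tree and multiplies the lamp at its position by elements of $H$, and the lamps are inspected only at the end. Lohrey, Steinberg and Zetzsche \cite{LSZ} proved that rational subset membership is decidable for these groups. The difficulty is that a walk may cross an edge any number of times. Their algorithm computes the infinite set of crossing sequences that a subtree can accommodate, and it terminates by a well-quasi-order argument which gives no primitive recursive bound.

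Is there a primitive recursive algorithm? This was left open \cite{LSZ,Lohrey}, and we know of no later improvement of the upper bound. We show that exponential time suffices, and that it is necessary already for $\mathbb{Z}_2 \wr F_2$. Our starting point is the work of Kochems and Ong \cite{KO} on asynchronous pushdown systems. They view a call stack as a bounded number of order-sensitive \emph{separators}, between which lie arbitrarily long stretches of commuting calls, and they replace each stretch by a \emph{cache} that records only its overall effect. We apply the same decomposition to the sequence of crossings of an edge. Between two crossings by the same transition the walk performs a loop, and the effects of the loops at a configuration form a group. We therefore store loops in caches. What remains is at most one separator per transition. The bound on separators, which is a hypothesis in \cite{KO}, thus holds here for every automaton.

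If $H$ is abelian, a cache only has to count modulo $|H|$. In general the order of the loops matters. The obvious cache is then an element of a relatively free group of the variety generated by $H$, and these groups have doubly exponential order unless $H$ is nilpotent \cite{Higman}. Our main technical result is that a much smaller group will do. The automaton behaves in the same way at all nodes, and this forces the two sides of an edge to share only polynomially many non-commutative pieces of information.

\begin{example}\label{ex:intro}
Let $H = S_3$, generated by transpositions $g$ and $g'$. Consider a program that repeats the following as often as it likes. It chooses $x \in \{g,g'\}$, multiplies the current lamp by $x$, steps to a fixed neighbour, multiplies the lamp there by $x$, and steps back. The edge is crossed unboundedly often, and the order of the choices matters. Yet the two lamps are always equal, so one element of $S_3$ is all that one side needs to know about the other. Now add a third option, which multiplies only the far lamp by $gg'$. The loops then produce exactly the pairs of permutations of equal sign, and a cache with values in $\mathbb{Z}_2$ suffices.
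\end{example}

\paragraph{Outline.}
Section~\ref{sec:model} defines lamplighter automata, their standard semantics and a decision problem. Section~\ref{sec:alt} gives an alternative semantics based on caches and relates the two. Section~\ref{sec:small} bounds the caches and derives the upper bound, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:related} discusses related work. The longer proofs are in the appendix.

\paragraph{Notation.}
We write $1$ for the identity of any group and $\epsilon$ for the empty word. Logarithms are to base two. The groups $H$ and $V$ are fixed, so constants and degrees of polynomials may depend on them. A \emph{chief factor} of a group $K$ is a quotient $A/A'$, where $A' \lneq A$ are normal in $K$ and no normal subgroup of $K$ lies strictly between them. Its \emph{centraliser} is the normal subgroup of those elements of $K$ that act trivially on it by conjugation.

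\section{Lamplighter Automata}\label{sec:model}

In this section we restate the membership problem as a question about walks on a tree.

\subsubsection{Preliminaries.}
Let $H$ be a finite group and $V$ a finitely generated group. Let $B$ be the group of functions $b : V \to H$ whose \emph{support} $\{v \mid b(v) \neq 1\}$ is finite, under pointwise multiplication. The group $V$ acts on $B$ by $(u \cdot b)(v) = b(u^{-1}v)$, and the \emph{wreath product} $H \wr V$ is $B \rtimes V$. It is generated by $V$ and the copy of $H$ supported at $1$. For $Z \subseteq V$ let $B(Z)$ be the subgroup of functions supported in $Z$. We often use that conjugation in $B$ preserves supports, that $b^{|H|} = 1$ for all $b \in B$, and that finitely generated subgroups of $B$ are finite.

The \emph{rational subset membership problem} takes a finite automaton and a word, both over a fixed finite set of generators and their inverses. It asks whether the automaton accepts a word that represents the same group element as the given one. The \emph{submonoid membership problem} is the special case of automata for $\{w_1,\ldots,w_k\}^*$.

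\subsection{Standard Semantics}

Let $F$ be a free group of finite rank, and let $D$ be the set of \emph{directions}, that is, basis elements and their inverses. We identify $F$ with the nodes of its Cayley tree, whose edges are the pairs $\{v,vd\}$ with $d \in D$. Left multiplication by $F$ acts freely on nodes and on edges.

\begin{definition}
A \emph{lamplighter automaton} $\A = (Q,\Delta,q_0,q_f)$ over $H$ and $F$ is a finite automaton whose transitions $t \in \Delta$ have labels in $D \cup H$. We write $\src(t)$ and $\tgt(t)$ for the source and target states of $t$, and $|\A| = |Q|+|\Delta|$.

A \emph{configuration} is a pair $(q,v) \in Q \times F$. A transition $t$ labelled $d \in D$ is a \emph{move}. It leads from $(\src(t),v)$ to $(\tgt(t),vd)$ and has value $1 \in B$. A transition $t$ labelled $h \in H$ is a \emph{switch}. It leads from $(\src(t),v)$ to $(\tgt(t),v)$, and its value is the function that is $h$ at $v$ and $1$ elsewhere. A \emph{walk} $\pi$ is a finite path of such steps, and $\val(\pi) \in B$ is the product of their values.
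\end{definition}

A \emph{loop} at a configuration $c$ is a walk from $c$ to $c$. Let $K(c)$ be the set of values of loops at $c$. A \emph{component} is a strongly connected component of the graph of configurations.

\begin{lemma}\label{lem:loops}
$K(c)$ is a subgroup of $B$. If $\alpha$ is a walk from $c$ to a configuration $c'$ in the same component, then there is a walk $\beta$ from $c'$ to $c$ with $\val(\beta) = \val(\alpha)^{-1}$. Moreover $\val(\alpha)\,K(c')\,\val(\alpha)^{-1} = K(c)$.
\end{lemma}
\begin{proof}
A submonoid of a torsion group is a subgroup. Take any walk $\beta_0$ from $c'$ to $c$ and put $\beta = \beta_0(\alpha\beta_0)^{|H|-1}$. The maps $\lambda \mapsto \alpha\lambda\beta$ and $\lambda \mapsto \beta\lambda\alpha$ on loops give the last claim. \qed
\end{proof}

\subsection{Neutral Walks}

\begin{decisionproblem}[Neutral Walk]
Given $\A$, is there a walk from $(q_0,1)$ to $(q_f,1)$ with value $1$?
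\end{decisionproblem}

\begin{proposition}\label{prop:virtually}
Let $F$ be a free subgroup of finite index $m$ in $V$. Rational subset membership for $H \wr V$ reduces in polynomial time to the neutral walk problem over $H^m$ and $F$.
\end{proposition}
\begin{proof}
Append the inverse of the given word to the automaton, so that the question is whether $1$ is accepted. Write each position in $V$ uniquely as $fr$, where $f \in F$ and $r$ lies in a fixed transversal containing $1$, and keep $r$ in the state. A generator $x$ of $V$ with $rx = f'r'$ is simulated by spelling $f'$ and changing $r$ to $r'$. The lamp at $fr$ becomes component $r$ of the lamp at $f$. \qed
\end{proof}

\section{An Alternative Semantics for Lamplighter Automata}\label{sec:alt}

In this section we describe a walk by what it does at each node, and we let neighbouring nodes compare only summaries of their common crossings. There are finitely many summaries, so the resulting problem is solved by a finite saturation. It always over-approximates the neutral walk problem, and for a suitable choice of caches it is exact.

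\subsection{Separators and Caches}

For $d \in D$ let $Z_d$ be the set of nodes whose reduced word begins with $d$. It is one side of the edge $\{1,d\}$. A \emph{$d$-link} is a pair $tt'$ of moves, labelled $d$ and $d^{-1}$, such that some walk from $(\tgt(t),d)$ to $(\src(t'),d)$ stays in $Z_d$. A \emph{$d$-word} is a sequence $t_1t_1' \cdots t_mt_m'$, with $m \geq 0$, in which each $t_it_i'$ is a $d$-link and each $t_i't_{i+1}$ is a $d^{-1}$-link. If a walk starts and ends outside $vZ_d$, then its crossings of the edge $\{v,vd\}$ form a $d$-word.

\begin{definition}
A \emph{shaped factorisation} of a $d$-word is a factorisation
\[ \gamma_1\,x_1\,\gamma_2\,x_2 \cdots \gamma_k\,x_k \qquad (0 \leq k \leq |\Delta|) \]
in which each \emph{separator} $x_i$ is a $d$-link, and each $\gamma_i$ is a sequence of $d$-links that is empty or begins with the same move as $x_i$.
\end{definition}

Every $d$-word has one. If the word is non-empty, take for $x_1$ the last of its $d$-links that begins with its first move, and continue with the rest of the word, in which that move no longer occurs.

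\begin{definition}
A \emph{cache scheme} $\theta$ assigns to each move $t$ a finite group $\Theta_t$ and a map $\theta_t : \Delta \times \Delta \to \Theta_t$. For a sequence $\gamma = s_1 \cdots s_j$ of moves put
\[ \theta_t(\gamma) = \theta_t(s_1,s_2) \cdots \theta_t(s_{j-1},s_j)\,\theta_t(s_j,s_1), \qquad \theta_t(\epsilon) = 1. \]
Consider a shaped factorisation of a $d$-word $w$, and let $t_i$ be the first move of $x_i$. Then
$\theta_{t_1}(\gamma_1)\,x_1 \cdots \theta_{t_k}(\gamma_k)\,x_k$
is called a \emph{summary} of $w$.
\end{definition}

Next we describe the activity at one node. Consider the finite graph on $Q$ whose arcs are the switches and the links, where a link $tt'$ leads from $\src(t)$ to $\tgt(t')$. A \emph{tour} is a path in this graph. There are two kinds of \emph{record}.
\begin{itemize}
\item A \emph{root record} is a tour from $q_0$ to $q_f$.
\item A \emph{$d$-record} is a sequence $t_1\sigma_1t_1' \cdots t_m\sigma_mt_m'$. Its \emph{boundary} $t_1t_1' \cdots t_mt_m'$ must be a $d$-word, and each $\sigma_i$ must be a tour from $\tgt(t_i)$ to $\src(t_i')$ without $d^{-1}$-links.
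\end{itemize}
A record is \emph{neutral} if the labels of its switches, in order, have product $1$. For $d' \in D$, its \emph{$d'$-part} is the sequence of $d'$-links in its tours.

\begin{definition}[Alternative Semantics]
Fix a cache scheme. Given sets $(\Sm_d)_{d \in D}$ of summaries, call a record \emph{supported} if, for every $d' \in D$, its $d'$-part is a $d'$-word with a summary in $\Sm_{d'}$. The \emph{alternative semantics} is the least family $(\Sm_d)_{d \in D}$ such that $\Sm_d$ contains the empty summary, and contains all summaries of the boundary of every neutral supported $d$-record.
\end{definition}

\begin{decisionproblem}[Alternative Neutral Walk]
Given $\A$ and a cache scheme $\theta$, is some neutral root record supported by the alternative semantics?
\end{decisionproblem}

\begin{proposition}\label{prop:time}
If all $\Theta_t$ have order at most $g$ and are given by multiplication tables, then the alternative neutral walk problem is decidable in time $(2g|\A|)^{O(|\A|)}$.
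\end{proposition}

\subsection{The Canonical Scheme}

Let $t$ be a move labelled $d$. Call the nodes in $Z_d$ \emph{inner} and the others \emph{outer}. Put
\[ K = K(\tgt(t),d), \qquad \Kin = K \cap B(Z_d), \qquad \Kout = K \cap B(F \setminus Z_d). \]
Both $\Kin$ and $\Kout$ are normal in $K$, and we define
\[ N_t = K/\Kin\Kout . \]
This quotient discards whatever a loop can do on one side without affecting the other. In Example~\ref{ex:intro} it is first $S_3$ and then $\mathbb{Z}_2$.

For a $d$-link $x = ss'$, let $I(x)$ be the set of those values of walks from $(\tgt(s),d)$ to $(\src(s'),d)$ that lie in $B(Z_d)$. These walks may leave $Z_d$, provided that their net effect outside $Z_d$ is trivial. The set $I(x)$ is non-empty. For a sequence of $d$-links put $I(x_1 \cdots x_m) = I(x_1) \cdots I(x_m)$, with $I(\epsilon) = \{1\}$.

\begin{lemma}\label{lem:canonical}
The group $N_t$ is finite and is generated by at most $2|Q|^2$ elements. There is a map $\theta_t : \Delta \times \Delta \to N_t$ with the following property. Let $\gamma x$ be a $d$-word, where the $d$-link $x$ begins with $t$, and $\gamma$ is empty or begins with $t$. Then for each $b \in I(\gamma)$ there is $o \in B(F \setminus Z_d)$ such that $bo \in K$ and the class of $bo$ in $N_t$ is $\theta_t(\gamma)$.
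\end{lemma}

We call the groups $N_t$ with these maps the \emph{canonical scheme}.

\begin{theorem}[Reduction of the Neutral Walk Problem]\label{thm:reduction}
If $\A$ is a yes-instance of the neutral walk problem, then $(\A,\theta)$ is a yes-instance of the alternative problem for every cache scheme $\theta$. For the canonical scheme the converse holds too.
\end{theorem}

\begin{example}
Suppose $H$ is abelian. Then $N_t$ is abelian of exponent dividing $|H|$. The canonical value of $\gamma$ is therefore determined by how often, modulo $|H|$, each pair of moves occurs consecutively in the cyclic word $\gamma$. These Parikh vectors can serve as caches, much as multisets do in \cite{KO}. With Proposition~\ref{prop:time} this already gives an exponential-time algorithm for abelian $H$.
\end{example}

\section{Caches of Exponential Size}\label{sec:small}

In this section we show that the canonical caches are small for every finite $H$. The number of generators alone does not give this. A group with $n$ generators can have exponentially many homomorphisms to $H$, and a cache might have to remember all of them. We rule this out by showing that few of them can be observed on both sides of an edge.

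\subsection{What the Two Sides of an Edge Can Share}

Fix a configuration $c$ and put $K = K(c)$. Although loops may travel far, their values are generated locally.

\begin{lemma}\label{lem:local}
$K$ is generated by elements whose supports have diameter at most $\delta = 2|Q|^2+2$.
\end{lemma}

For a node $v$ let $K^v = \{k \in K \mid k(v) = 1\}$. This is a normal subgroup of index at most $|H|$. We say that a normal subgroup $C$ of $K$ is \emph{seen at $v$} if $K^v \subseteq C$, that is, if the lamp at $v$ determines the class of an element modulo $C$.

\begin{lemma}\label{lem:shared}
For every edge $e$, at most $\omega = 2^{|H|}\,|Q|\,\delta$ proper normal subgroups of $K$ are seen at nodes on both sides of $e$.
\end{lemma}

The reason is that, up to translation, only $O(|Q|)$ proper normal subgroups are seen anywhere, and each is seen only within a small subtree. The lemma applies to $N_t$ because the centraliser of every chief factor of $N_t$ is seen on both sides. An induction along a normal series of bounded length then gives the following.

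\begin{theorem}[Size of Caches]\label{thm:size}
There is a polynomial $p$, depending only on $H$, such that $|N_t| \leq 2^{p(|Q|)}$ for every $\A$ and every move $t$. All composition factors of $N_t$ have order at most $|H|$.
\end{theorem}

\subsection{The Decision Procedure}

We do not need to compute the canonical scheme. Every scheme gives an over-approximation, so it is enough to try a list of schemes that contains the canonical one.

\begin{lemma}\label{lem:list}
Fix $h \geq 2$. Given $L$, one can list, in time $2^{O(L^3)}$, multiplication tables of groups of order at most $2^L$ that include, up to isomorphism, every such group whose composition factors have order at most $h$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Rational subset membership for $H \wr V$ is in \EXP\ for every finite group $H$ and every finitely generated virtually free group $V$.
\end{theorem}
\begin{proof}
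By Proposition~\ref{prop:virtually} it suffices to solve the neutral walk problem. Let $L = p(|Q|)$. Enumerate all cache schemes whose groups come from the list of Lemma~\ref{lem:list}. There are $2^{O(|\Delta|L^3+|\Delta|^3L)}$ of them, and by Theorem~\ref{thm:size} one is isomorphic to the canonical scheme. Solve the alternative problem for each by Proposition~\ref{prop:time}, and accept if all answers are positive. This is correct by Theorem~\ref{thm:reduction}. \qed
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

In this section $H$ is non-trivial. It is \EXP-complete to decide whether given finite tree automata $\T_1,\ldots,\T_n$ accept a common tree \cite{FSVY,Seidl}. We let a lamplighter automaton traverse a tree $n$ times. The $i$-th pass checks a run of $\T_i$, and the lamps force all passes to traverse the same tree.

The automaton has no stack, so it must guess its way back up, and in a free group a wrong guess can in general be undone later. The next lemma gives a condition under which this cannot happen. A \emph{Dyck word} is a word that reduces to $\epsilon$ by deleting factors $xx^{-1}$, where $x$ is a basis letter.

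\begin{lemma}\label{lem:dyck}
Divide the basis of a free group into \emph{left} and \emph{right} letters. Let $W$ be a word such that, in every factor $y^{-1}z$ with $y$ and $z$ basis letters, $y$ is left and $z$ is right. If $W$ represents $1$, then $W$ is a Dyck word.
\end{lemma}
\begin{proof}
Deleting a factor $xx^{-1}$ preserves the hypothesis, because in $y^{-1}xx^{-1}z$ the letter $y$ is left and $z$ is right. When no such factor remains, the word is reduced, since it has no factor $y^{-1}y$. Hence it is empty. \qed
\end{proof}

\begin{proposition}\label{prop:hard}
From tree automata $\T_1,\ldots,\T_n$ one can compute in polynomial time a free group $F$ and a lamplighter automaton over $H$ and $F$ that is a yes-instance of the neutral walk problem if and only if the $\T_i$ accept a common tree.
\end{proposition}

The states can be removed at the cost of further free generators.

\begin{proposition}\label{prop:submonoid}
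Let $\A$ be a lamplighter automaton over $H$ and $F$ with $q_0 \neq q_f$. Let $\hat F$ be the free product of $F$ with the free group on new letters $s_q$, for $q \in Q$. Let $M$ be the submonoid of $H \wr \hat F$ generated by the elements $s_p\,x\,s_q^{-1}$, one for each transition from $p$ to $q$ with label $x$. Then $s_{q_0}s_{q_f}^{-1} \in M$ if and only if $\A$ is a yes-instance of the neutral walk problem.
\end{proposition}

If $a,b \in V$ generate a free group of rank two, then the elements $b^jab^{-j}$ are a basis of a free subgroup. So $H \wr \hat F$ embeds in $H \wr V$, and the images of the generators have polynomial length. With Theorem~\ref{thm:upper} we obtain our main result.

\begin{theorem}
Let $H$ be a non-trivial finite group, and let $V$ be a finitely generated virtually free group that contains a free group of rank two. Then rational subset membership and submonoid membership for $H \wr V$ are \EXP-complete.
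\end{theorem}

\section{Related Work and Discussion}\label{sec:related}

\paragraph{Membership in Wreath Products.}
The closest work is that of Lohrey, Steinberg and Zetzsche \cite{LSZ}. Our $d$-words are a variant of their loop patterns. The recursion over subtrees is theirs, and so is the use of the fact that repeating an excursion cancels its effect. We replace their well-quasi-order by summaries with a bounded number of separators. They also show that $\mathbb{Z} \wr \mathbb{Z}$ has undecidable submonoid membership. Rational subset membership is undecidable for $H \wr \mathbb{Z}^2$ whenever $H$ is non-trivial \cite{LS11}, whereas Dong \cite{Dong} recently proved subgroup membership decidable for $H \wr \mathbb{Z}^n$ with $H$ finite. The survey \cite{Lohrey} gives more background.

\paragraph{Separators and Caches.}
Kochems and Ong \cite{KO} use separators and caches to obtain a well-structured transition system for a class of asynchronous programs. Their caches are unbounded multisets. Ours are finite because lamps have finite order, and so no well-quasi-order is needed. Cadilhac, Chistikov and Zetzsche \cite{CCZ} split a run into a thin part and cycles in their proof that rational subset membership for the groups $\mathrm{BS}(1,q)$ is \textsc{PSpace}-complete. In their setting the walk is on a line and the effects of cycles commute. The quotient $N_t$ is the analogue, for a tree, of the state space of a group code in the sense of Forney and Trott \cite{FT}.

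\paragraph{Free Groups as Storage.}
The saturations used for Proposition~\ref{prop:time} and Lemma~\ref{lem:local} go back to Benois \cite{Benois}. It is well known that a free group can simulate a stack; see Kambites \cite{Kambites}. Lemma~\ref{lem:dyck} is a form of this simulation in which equal stack contents give equal nodes. Encoding states by free generators, as in Proposition~\ref{prop:submonoid}, is a known device for groups with infinitely many ends \cite{LS10}.

\subsubsection*{Future Directions and Conclusion.}
Rational subset membership for $H \wr V$ is in \EXP, and the bound is tight when $H$ is non-trivial and $V$ contains a free group of rank two. Our lower bound does not cover virtually cyclic $V$, and it says nothing about subgroup membership. The degree of the polynomial in Theorem~\ref{thm:size} grows with $H$, and we have not determined the complexity when $H$ is part of the input.

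\begin{thebibliography}{99}
\bibitem{Benois} M.~Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris, S\'er. A}, 269:1188--1190, 1969.
\bibitem{CCZ} M.~Cadilhac, D.~Chistikov, and G.~Zetzsche. Rational subsets of Baumslag--Solitar groups. In \emph{ICALP}, 2020.
\bibitem{Dong} R.~Dong. Standard bases for shift-stable groups and subgroup membership in wreath products. arXiv:2608.24620, 2026.
\bibitem{FT} G.~D. Forney and M.~D. Trott. The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders. \emph{IEEE Trans. Inform. Theory}, 39(5):1491--1513, 1993.
\bibitem{FSVY} T.~Fr\"uhwirth, E.~Shapiro, M.~Y. Vardi, and E.~Yardeni. Logic programs as types for logic programs. In \emph{LICS}, pages 300--309, 1991.
\bibitem{Higman} G.~Higman. The orders of relatively free groups. In \emph{Proc. Internat. Conf. Theory of Groups (Canberra, 1965)}, pages 153--165, 1967.
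\bibitem{Kambites} M.~Kambites. Formal languages and groups as memory. \emph{Comm. Algebra}, 37(1):193--208, 2009.
\bibitem{KO} J.~Kochems and C.-H.~L. Ong. Safety verification of asynchronous pushdown systems with shaped stacks. In \emph{CONCUR}, 2013.
\bibitem{Lohrey} M.~Lohrey. The rational subset membership problem for groups: a survey. In \emph{Groups St Andrews 2013}. Cambridge University Press, 2015.
\bibitem{LS10} M.~Lohrey and B.~Steinberg. Submonoids and rational subsets of groups with infinitely many ends. \emph{J. Algebra}, 324:970--983, 2010.
\bibitem{LS11} M.~Lohrey and B.~Steinberg. Tilings and submonoids of metabelian groups. \emph{Theory Comput. Syst.}, 48(2):411--427, 2011.
\bibitem{LSZ} M.~Lohrey, B.~Steinberg, and G.~Zetzsche. Rational subsets and submonoids of wreath products. \emph{Inform. and Comput.}, 243:191--204, 2015.
\bibitem{Seidl} H.~Seidl. Haskell overloading is DEXPTIME-complete. \emph{Inform. Process. Lett.}, 52(2):57--60, 1994.
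\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:reduction}}

\subsection{Direction: $\Rightarrow$}

Let $\pi$ be a walk from $(q_0,1)$ to $(q_f,1)$ with value $1$, and let $\theta$ be any cache scheme. Consider an edge $\{v,vd\}$ with $v$ nearer to the root. We claim that every summary of the $d$-word of its crossings lies in $\Sm_d$.

If the edge is never crossed, the summary is empty. For the finitely many other edges we use induction, starting with those farthest from the root. List what $\pi$ does at the node $vd$: its arrivals from $v$, its switches, its excursions to the other neighbours written as links, and its departures to $v$. This list is a $d$-record whose boundary is the word in question. It is neutral because $\val(\pi)(vd) = 1$. Its $d^{-1}$-part is empty, and its other parts are the crossing words of the edges below $vd$. So it is supported, by induction, and the claim follows.

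In the same way, the activity of $\pi$ at the node $1$ is a neutral supported root record. \qed

\subsection{Direction: $\Leftarrow$}

\begin{proof}[of Lemma~\ref{lem:canonical}]
Let $c = (\tgt(t),d)$, and let $S$ be its component. By Lemma~\ref{lem:loops} choose, for each $c' \in S$, a walk $\alpha_{c'}$ from $c$ to $c'$ and a walk $\beta_{c'}$ back with the inverse value. Take $\alpha_c$ and $\beta_c$ empty. For a walk $\pi$ from $c' \in S$ to $c'' \in S$, let $[\pi] \in N_t$ be the class of $\val(\alpha_{c'}\pi\beta_{c''})$. Then $[\pi\pi'] = [\pi][\pi']$, and for a loop $\lambda$ at $c$ the element $[\lambda]$ is the class of $\val(\lambda)$. We also have:
\begin{quote}
$(*)$ If $\pi$ and $\pi'$ have the same endpoints in $S$, and their values are both in $B(Z_d)$ or both in $B(F \setminus Z_d)$, then $[\pi] = [\pi']$.
\end{quote}
Indeed, $\val(\alpha_{c'}\pi\beta_{c''})\,\val(\alpha_{c'}\pi'\beta_{c''})^{-1}$ lies in $K$ and is conjugate in $B$ to $\val(\pi)\val(\pi')^{-1}$. So it lies in $\Kin$ or in $\Kout$.

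Every loop at $c$ is a concatenation of walks in $S$ that begin and end at the node $d$ and have values supported on one side. By $(*)$ these walks have at most $2|Q|^2$ classes, which generate $N_t$. Since finitely generated subgroups of $B$ are finite, $N_t$ is finite.

For a $d$-link $ss'$, choose a walk inside $Z_d$ from $(\tgt(s),d)$ to $(\src(s'),d)$. For a $d^{-1}$-link $s's$, choose a walk from $(\src(s'),d)$ to $(\tgt(s),d)$ that takes $s'$, stays outside $Z_d$, and then takes $s$. It exists because $dZ_{d^{-1}} = F \setminus Z_d$. If the chosen walk $\pi$ has both endpoints in $S$, let $\theta_t$ map the link to $[\pi]$. Let $\theta_t$ map all other pairs to $1$.

For $\gamma = \epsilon$ take $o = 1$. Otherwise let $\gamma = s_1s_1' \cdots s_js_j'$ with $s_1 = t$, and let $b = b_1 \cdots b_j$ with $b_i \in I(s_is_i')$. Take walks that witness $b_1,\ldots,b_j$. Follow the $i$-th by the chosen walk for the link $s_i's_{i+1}$, where $s_{j+1} = t$. The last pair is a link because $\gamma x$ is a $d$-word. The result is a loop at $c$, so all its pieces lie in $S$. Inner and outer values commute, so its value is $bo$ with $o \in B(F \setminus Z_d)$. By $(*)$ its class is $\theta_t(\gamma)$. \qed
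\end{proof}

From now on we use the canonical scheme.

\begin{lemma}[Exchange]\label{lem:exchange}
If two $d$-words $w$ and $w'$ have a common summary, then $I(w) = I(w')$.
\end{lemma}
\begin{proof}
The two factorisations have the same separators. By symmetry it suffices to show $I(\gamma)I(x) \subseteq I(\gamma')I(x)$, where $x$ is a separator beginning with $t$, and $\gamma,\gamma'$ are the factors in front of it, so that $\theta_t(\gamma) = \theta_t(\gamma')$.

Let $b \in I(\gamma)$, and pick any $b' \in I(\gamma')$. By Lemma~\ref{lem:canonical} there are $o,o' \in B(F \setminus Z_d)$ with $(b'o')^{-1}bo \in \Kin\Kout$. Restricting to the inner nodes gives $b'^{-1}b \in \Kin$. We may prefix any walk that witnesses an element of $I(x)$ by a loop at $(\tgt(t),d)$, so $\Kin I(x) \subseteq I(x)$. Hence $bI(x) \subseteq b'\Kin I(x) \subseteq I(\gamma')I(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
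If a $d$-word $w$ has a summary in $\Sm_d$, then $1 \in I(w)$.
\end{lemma}
\begin{proof}
We use induction on the generation of the sets $\Sm_d$. The empty summary belongs only to $\epsilon$. Otherwise the summary was added because of a neutral supported $d$-record. By Lemma~\ref{lem:exchange} we may assume that $w$ is the boundary of this record.

Place the record at the node $d$. By induction, for each $d' \neq d^{-1}$, the links of its $d'$-part can be expanded into walks whose values lie in $B(dZ_{d'})$ and have product $1$. Do this for all $d'$ at once. Each tour $\sigma_i$ becomes a walk from $(\tgt(t_i),d)$ to $(\src(t_i'),d)$ with value in $B(Z_d)$. The set $Z_d$ is the disjoint union of $\{d\}$ and the sets $dZ_{d'}$. The product of the values is trivial at $d$ because the record is neutral, and it is trivial on each $dZ_{d'}$ by construction. So $1 \in I(w)$. \qed
\end{proof}

Now take a neutral supported root record. By Lemma~\ref{lem:sound} its links can be expanded in the same way. This gives a walk from $(q_0,1)$ to $(q_f,1)$ with value $1$, and completes the proof of Theorem~\ref{thm:reduction}. \qed

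\section{Proof of Proposition~\ref{prop:time}}

Let $(E_d)_{d \in D}$ be the least family of reflexive and transitive relations on $Q$ with two properties. First, $E_d$ contains $(\src(s),\tgt(s))$ for every switch $s$. Second, it contains $(\src(s),\tgt(s'))$ whenever $s$ is labelled $d' \neq d^{-1}$, $s'$ is labelled $d'^{-1}$, and $(\tgt(s),\src(s')) \in E_{d'}$. Moves $t,t'$ labelled $d,d^{-1}$ form a $d$-link exactly when $(\tgt(t),\src(t')) \in E_d$. So the links can be computed in polynomial time.

There are at most $(1+g|\Delta|^2)^{|\Delta|}$ summaries. The $d$-words with a given summary are accepted by a nondeterministic automaton of size polynomial in $g$ and $|\Delta|$. It stores the index of the next separator, the previous move, and the value of the current cache so far. Taking unions, we get an automaton for the $d$-words that have a summary in a given set.

To test whether a summary must be added to $\Sm_d$, we test a product automaton for emptiness. It reads a record, keeps the current state and the product of the switches, and runs one of the automata above on the boundary and one on each part. The number of factors is constant. Root records are treated in the same way. Every round of the saturation except the last adds a summary, and the time bound follows. \qed

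\section{Proofs for Section~\ref{sec:small}}

\begin{proof}[of Lemma~\ref{lem:local}]
Call a walk \emph{closed at $v$} if it begins and ends at the node $v$. Such a walk is empty, or a switch, or a concatenation of two shorter walks closed at $v$, or a walk closed at some $vd$ enclosed by moves labelled $d$ and $d^{-1}$.

Let $P_0$ be the reflexive transitive closure of the relation on $Q$ given by the switches. Let $P_{j+1}$ be the transitive closure of $P_j$ together with the pairs $(\src(s),\tgt(s'))$ such that $s$ and $s'$ are moves with inverse labels and $(\tgt(s),\src(s')) \in P_j$. This chain is stationary from $R = |Q|^2$ on. Its union consists of the pairs of states joined by a closed walk, and a pair in $P_j$ is joined by a walk closed at $v$ that stays within distance $j$ of $v$. So every walk closed at $v$ has the same endpoints as a \emph{short} one, which stays within distance $R$ of $v$.

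Let $K'$ be the subgroup of $K$ generated by the elements supported in a ball of radius $R+1$. It is normal in $K$. We claim that in a loop $\lambda_1\pi\lambda_2$ at $c$, a closed factor $\pi$ can be replaced by a short walk without changing the value of the loop modulo $K'$. We use induction on the length of $\pi$. The empty walk and switches are short. For a concatenation, replace both halves. In the remaining case, first replace the enclosed walk, so that $\pi$ stays within distance $R+1$ of $v$. Then replace $\pi$ by a short walk $\sigma$. The element $\val(\lambda_1\pi\lambda_2)\,\val(\lambda_1\sigma\lambda_2)^{-1}$ of $K$ is conjugate in $B$ to $\val(\pi)\val(\sigma)^{-1}$, and so it lies in $K'$.

Applying the claim to a whole loop gives $K = K'$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:shared}]
For a proper normal subgroup $C$ of $K$, let $Y(C)$ be the set of nodes at which it is seen. This set is contained in the support of every element of $K \setminus C$. By Lemma~\ref{lem:local} it has diameter at most $\delta$, and in particular it is finite.

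Let $S$ be the component of $c$. The group $F$ acts on configurations by $u(q,v) = (q,uv)$, and it permutes the components. Let $U$ be the stabiliser of $S$. Two configurations of $S$ with the same state differ by an element of $U$. Hence the nodes that occur in $S$ form at most $|Q|$ orbits under $U$.

For $u \in U$, choose a walk $\alpha$ from $c$ to $uc$, and put
\[ \varphi_u(k) = \val(\alpha)\,(u \cdot k)\,\val(\alpha)^{-1}. \]
Since $u \cdot K = K(uc)$, Lemma~\ref{lem:loops} shows that $\varphi_u$ is an automorphism of $K$. It maps $K^v$ onto $K^{uv}$. For another choice $\alpha'$, the same lemma gives $\val(\alpha')\val(\alpha)^{-1} \in K$, so $\varphi_u$ changes by an inner automorphism of $K$. Moreover, $\varphi_u\varphi_{u'}$ is a valid choice for $\varphi_{uu'}$, obtained by concatenating the first walk with a translate of the second. Thus $uC = \varphi_u(C)$ defines an action of $U$ on the normal subgroups of $K$, and $Y(uC) = uY(C)$.

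Consider the pairs $(C,v)$ with $C$ proper and $v \in Y(C)$. In such a pair $K^v \neq K$, so $v$ occurs in $S$. Each $v$ belongs to at most $2^{|H|}$ pairs, because $|K/K^v| \leq |H|$. So the pairs form at most $2^{|H|}|Q|$ orbits.

Let $C_1,\ldots,C_j$ represent the orbits of proper normal subgroups with $Y(C) \neq \emptyset$. The stabiliser of $C_i$ preserves the finite non-empty set $Y(C_i)$, so it is a finite subgroup of $F$ and hence trivial. The pairs $(C_i,v)$ therefore lie in distinct orbits, and
\[ \textstyle\sum_i |Y(C_i)| \leq 2^{|H|}|Q|. \]
The subtree spanned by $Y(C_i)$ has at most $\delta\,|Y(C_i)|$ edges. If $uC_i$ is seen on both sides of $e$, then $u^{-1}e$ is one of these edges, and this edge determines $u$. Summing over $i$ gives the bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:size}]
Write $N = N_t$ and $h = |H|$, and let $K$, $\Kin$ and $\Kout$ be as in the definition of $N_t$. We regard chief factors of $N$ as chief factors of $K$.

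\medskip\noindent\emph{Step 1: few centralisers.}
Let $A/A'$ be a chief factor of $K$ with $\Kin\Kout \subseteq A'$, and let $C$ be its centraliser. Choose $a \in A \setminus A'$ with as few inner nodes in its support as possible. There is at least one such node $v$, since otherwise $a \in \Kout \subseteq A'$. For $k \in K^v$, the commutator $[a,k]$ lies in $A$, and its support is contained in that of $a$ and omits $v$. By minimality $[a,k] \in A'$. So $K^v$ centralises $aA'$. Being normal, it centralises all conjugates of $aA'$, and these generate $A/A'$. Hence $C$ is seen at the inner node $v$. By the symmetric argument it is seen at an outer node.

It follows that $|K/C| \leq h$. By Lemma~\ref{lem:shared}, the chief factors of $N$ have at most $\omega+1$ distinct centralisers, counting $K$ itself. A non-abelian chief factor has trivial centre and so embeds in $K/C$. An abelian one has exponent dividing $h$. So all composition factors of $N$ have order at most $h$.

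\medskip\noindent\emph{Step 2: few layers.}
Let $\ell = \lfloor \log h \rfloor$. For each node $v$ choose normal subgroups
\[ K = K^{v,0} \supseteq K^{v,1} \supseteq \cdots \supseteq K^{v,\ell} = K^v \]
whose successive quotients are trivial or chief factors of $K$. Put $K_j = \bigcap_v K^{v,j}$, so that $K_0 = K$ and $K_\ell = 1$. We claim that $K_j/K_{j+1}$ is generated by minimal normal subgroups of $K/K_{j+1}$.

Let $X$ be the normal closure in $K$ of an element of $K_j$. It is finite, since it is supported in the support of that element. Each $X \cap K^{v,j+1}$ is either $X$ or maximal among the normal subgroups of $K$ properly contained in $X$. The intersection of these subgroups is $X \cap K_{j+1}$. So in the finite modular lattice of normal subgroups of $K$ between $X \cap K_{j+1}$ and $X$, the bottom is a meet of coatoms. In such a lattice the top is a join of atoms, which proves the claim.

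Let $N_j$ be the image of $K_j$ in $N$. The image of a minimal normal subgroup in a quotient is trivial or minimal normal. Hence $N_j/N_{j+1}$ is generated by minimal normal subgroups of $N/N_{j+1}$, and so it is the direct product of some of them.

\medskip\noindent\emph{Step 3: each layer is small.}
Let $L_j = \log|N/N_j|$. A composition series of $N/N_j$ has length at most $L_j$ and factors of order at most $h$. Take coset representatives for all its factors as generators. The usual presentation of an iterated extension has one multiplication relation for each ordered pair of generators from the same factor, and one conjugation relation for each pair from different factors. So it has at most $(hL_j)^2$ relations.

Lift these generators to $N$. Consider the relators evaluated at the lifts. Add, for each of the at most $2|Q|^2$ generators of $N$ given by Lemma~\ref{lem:canonical}, an element of $N_j$ that equates it with a word in the lifts. The normal closure of all these elements is contained in $N_j$, and the quotient of $N$ by it has order at most $|N/N_j|$. Therefore $N_j$ is the normal closure of at most
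\[ r = 2|Q|^2 + (hL_j)^2 \]
elements.

Now sort the direct factors of $N_j/N_{j+1}$ by their centralisers, and fix a centraliser $C$. At most one non-abelian factor has centraliser $C$, because such a factor centralises the other factors but not itself. Its order is at most $h$. The product of the abelian factors with centraliser $C$ is a quotient of $N_j$ compatible with conjugation. It is generated by the conjugates of $r$ elements, each of which has at most $|K/C| \leq h$ conjugates in it. Being abelian of exponent dividing $h$, it has order at most $h^{rh}$. By Step~1,
\[ L_{j+1} \leq L_j + (\omega+1)(rh+1)\log h. \]
Here $L_0 = 0$, the number $\omega$ is polynomial in $|Q|$, and $\ell$ depends only on $H$. So $\log|N| = L_\ell$ is bounded by a polynomial in $|Q|$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:list}]
A non-trivial group $\Theta$ of the required kind has a normal subgroup $\Theta'$ of the same kind with $2 \leq |\Theta/\Theta'| \leq h$. Suppose the table of $\Theta'$ is given, and choose at most $L$ generators for it. Fix coset representatives of $\Theta'$ in $\Theta$. The table of $\Theta$ is determined by three pieces of data:
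\begin{itemize}
\item the table of $\Theta/\Theta'$;
\item the conjugates of the generators of $\Theta'$ by the representatives;
\item for each pair of representatives, the element of $\Theta'$ by which their product differs from a representative.
\end{itemize}
There are $2^{O(L^2)}$ choices for these data. Each can be expanded into a candidate table, and tested for the group axioms, in time $2^{O(L)}$. Starting from the trivial group, at most $L$ such steps reach every required group. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[of Proposition~\ref{prop:hard}]
By the standard binary encoding, we may assume that the trees have binary symbols and one leaf symbol. We may also assume that the one-node tree is not a common tree, since this is easy to test. Each $\T_i$ has an initial state for the root, a set of states allowed at leaves, and rules $\tau = (p,f,p_{\mathsf L},p_{\mathsf R})$. We call $p$ the \emph{head} of $\tau$, and $p_{\mathsf L}$ and $p_{\mathsf R}$ its left and right \emph{successors}.

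Let $F'$ be the free group on the letters $[\sigma,i,\tau]$, where $\sigma \in \{\mathsf L,\mathsf R\}$, $1 \leq i \leq n$, and $\tau$ is a rule of $\T_i$. The letter is left or right according to $\sigma$. A \emph{block} is a word
\[ \sigma(\bar\tau) = [\sigma,1,\tau_1] \cdots [\sigma,n,\tau_n] \]
in which all rules have the same symbol $f$. Let $R_i$ be the set of sequences of blocks and inverse blocks that satisfy the following conditions.
\begin{enumerate}
\item The sequence begins with a block $\mathsf L(\bar\tau)$ such that the head of $\tau_i$ is initial.
\item A block $\sigma(\bar\tau)$ is followed by a block $\mathsf L(\bar\tau')$ such that the head of $\tau_i'$ is the $\sigma$-successor of $\tau_i$. Alternatively, if that successor is allowed at leaves, it may be followed by an inverse block.
\item An inverse block $\mathsf L(\bar\tau)^{-1}$ is followed by a block $\mathsf R(\bar\tau')$ with $\tau_i' = \tau_i$.
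\item An inverse block $\mathsf R(\bar\tau)^{-1}$ is followed by an inverse block or ends the sequence.
\end{enumerate}
An automaton of polynomial size accepts $R_i$. It remembers only its position in the current block, the side and symbol of that block, and the $i$-th rules of the current and previous blocks.

Suppose $W \in R_i$ represents $1$. By conditions 3 and 4 and Lemma~\ref{lem:dyck}, $W$ is a Dyck word. Since all blocks have length $n$, its matching pairs blocks with their inverses. The conditions then force $W$ to have the form
\[ \mathsf L(\bar\tau)\,W'\,\mathsf L(\bar\tau)^{-1}\;\mathsf R(\bar\tau')\,W''\,\mathsf R(\bar\tau')^{-1}, \]
where $W'$ and $W''$ are empty or again of this form. So $W$ is the depth-first traversal of a finite binary tree whose edges are labelled by blocks. The two edges leaving a vertex have the same symbol and the same $i$-th rule, and these rules form an accepting run of $\T_i$. The non-root vertices of the tree are distinct elements of $F'$, and $W$ reaches each of them exactly once at the end of a block. The set $T(W)$ of these elements determines the labelled tree.

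Let $F$ be the free product of $F'$ with the free group on a new letter $z$, and fix $g \in H \setminus \{1\}$. For $v \in F'$ and $1 \leq j \leq 2n$, call the lamp at $vz^j$ the \emph{$j$-th lamp of $v$}. These lamps are all distinct. From $v$, the word $z^jgz^{-j}$ multiplies the $j$-th lamp of $v$ by $g$ and returns to $v$.

The lamplighter automaton first multiplies the lamps $n+1,\ldots,2n$ of the origin by $g^{-1}$. It then makes $n$ passes. In pass $i$ it does the following.
\begin{itemize}
\item It moves along some word $W_i \in R_i$.
\item After each block (but not after inverse blocks), it multiplies lamp $i$ of the current node by $g$ if $i<n$, and lamp $i-1$ by $g^{-1}$ if $i>1$.
\item At the end of the pass, it multiplies lamp $n+i$ of the current node by $g$.
\end{itemize}

Consider an accepting walk with value $1$. Lamps with index $n+i$ are switched exactly twice, once at the origin and once at the end of pass $i$. So every pass ends at the origin, and every $W_i$ represents $1$. For $i<n$, the $i$-th lamp of $v$ is trivial exactly when $v$ lies in both or neither of $T(W_i)$ and $T(W_{i+1})$. Hence all passes traverse the same labelled tree, and its symbols form a tree accepted by every $\T_i$.

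Conversely, given a common tree, choose an accepting run of each $\T_i$. Label both edges leaving each vertex by the tuple of rules used there. The traversal of this tree lies in every $R_i$, and using it in every pass gives a walk with value $1$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:submonoid}]
Given a neutral walk of $\A$, the product of the corresponding generators telescopes to $s_{q_0}s_{q_f}^{-1}$.

Conversely, suppose a product of generators equals $s_{q_0}s_{q_f}^{-1}$. It traces a path from $1$ to $s_{q_0}s_{q_f}^{-1}$ in the Cayley tree of $\hat F$. The subtree $T = s_{q_0}F$ separates these two nodes. The total exponent of the new letters is $1$ on $T$ and $0$ between generators. So the path is in $T$ only in the middle of a generator $s_p\,x\,s_q^{-1}$, where it enters $T$ by $s_p$, performs $x$, and leaves by $s_q^{-1}$.

Consider the generators whose middle lies in $T$. The first enters by the edge from $1$, so it starts in state $q_0$ at the node $s_{q_0}$. After leaving $T$ along an edge, the path can return only along the same edge. So each of these generators starts in the state and at the node where the previous one ended. The last leaves towards $s_{q_0}s_{q_f}^{-1}$, so it ends in state $q_f$ at the node $s_{q_0}$. After translation by $s_{q_0}^{-1}$, these generators form a walk of $\A$ from $(q_0,1)$ to $(q_f,1)$. No other generator switches a lamp in $T$, so this walk has value $1$. \qed
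\end{proof}

\section{Notation}

\begin{tabular}{ll}
$B$, $B(Z)$ & lamp configurations; those supported in $Z$ \\
$D$, $Z_d$ & directions; the half-tree in direction $d$ \\
$\pi,\alpha,\beta,\lambda$ & walks \\
$s,t$ & transitions \\
$x$, $\gamma$ & a link; a sequence of links stored in a cache \\
$K(c)$ & values of loops at the configuration $c$ \\
$N_t$ & canonical cache group of the move $t$ \\
$I(w)$ & inner values that the $d$-word $w$ can produce \\
$\Sm_d$ & summaries derived by the alternative semantics \\
\end{tabular}

\end{document}
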